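\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Sharp thresholds for Fourier--Lebesgue norm growth]{Sharp thresholds for the growth of Fourier--Lebesgue norms for mKdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Fourier--Lebesgue norms can inflate in bounded time under the focusing or defocusing modified Korteweg--de Vries flow on the line. For $1\le p\le\infty$ with $p\ne2$, this happens in $\FL^p_s(\R)$, and then instantaneously, if and only if $p<\frac43$, $s<\frac1{2p}$, or $s\le0$. In all other cases the equation is locally well-posed, and globally so if $p>2$. Nevertheless, a dense set of initial data then leads to global solutions with unbounded norm.
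\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the modified Korteweg--de Vries equation
\begin{equation}\tag{mKdV}\label{mkdv}
\partial_tu+\partial_x^3u=-6\mu u^2\partial_xu
\end{equation}
on the line, in both the focusing ($\mu=1$) and defocusing ($\mu=-1$) cases. Schwartz initial data $\phi$ give rise to global Schwartz solutions $\Phi_t\phi$, which depend continuously on $\phi$. The polynomial conservation laws bound their $H^k$ norms uniformly in time for all integers $k\ge0$; see \cite{Lax}.

Using the unitary Fourier transform, we define
\[
\|u\|_{\FL^p_s}:=\|\widehat u\|_{L^p_s}:=\|\jb\xi^s\widehat u(\xi)\|_{L^p(\R)},\qquad 1\le p\le\infty,\quad s\in\R.
\]
The space $\FL^p_s$ is the corresponding completion of the Schwartz class.

Haque, Killip, Vi\c{s}an, and Zhang \cite{HKVZ} discovered that these norms obey no uniform-in-time bound when $p\neq2$. For the focusing equation, $1\le p<\infty$, and $s\in\R$, they found Schwartz solutions $u_n$ and times $t_n$ with
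\begin{equation}\label{inflate}
\|u_n(0)\|_{\FL^p_s}\to0\qtq{and}\|u_n(t_n)\|_{\FL^p_s}\to\infty.
\end{equation}
Their examples are multisolitons, which the defocusing equation does not have, and their times $t_n$ tend to infinity. This leaves open whether the norms can be controlled for bounded times, and whether any single orbit is unbounded.

For $p\ne2$, we call the pair $(p,s)$ \emph{admissible} if
\[
p\ge\tfrac43,\qquad s\ge\tfrac1{2p},\qtq{and}s>0.
\]
The last condition matters only when $p=\infty$. All of our results hold for both signs of $\mu$.

\begin{theorem}\label{T:main}
Let $1\le p\le\infty$ with $p\ne2$, and let $s\in\R$.
\begin{enumerate}
\item[(a)] If $(p,s)$ is not admissible, then for every sequence of times $t_n\neq0$ there are Schwartz solutions $u_n$ satisfying \eqref{inflate}.
\item[(b)] If $(p,s)$ is admissible, then \eqref{inflate} occurs for some sequence $t_n\to\infty$, but for no bounded sequence.
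\end{enumerate}
\end{theorem}

We say that \eqref{mkdv} is \emph{locally well-posed} in $\FL^p_s$ if for each $R$ there is a $T>0$ so that the flow extends from Schwartz data to a Lipschitz map of the ball of radius $R$ into $C([-T,T];\FL^p_s)$. It is \emph{globally well-posed} if every $T$ is allowed.

\begin{theorem}\label{T:wp}
If $(p,s)$ is admissible, then \eqref{mkdv} is locally well-posed in $\FL^p_s$. If also $p>2$, then it is globally well-posed, and data of norm at most $R$ lead to solutions satisfying
\[
\|u(t)\|_{\FL^p_s}\le\begin{cases}C_R\jb t^{C(p,s)}&\text{if }s>\frac1{2p},\\ C_Re^{C_R|t|}&\text{if }s=\frac1{2p}.\end{cases}
\]
\end{theorem}

Growth at a power rate does occur, and along individual orbits. Set
\[
\gamma(p)=\tfrac{2-p}{p(5p-4)}\quad\text{for }\tfrac43\le p<2\qtq{and}\gamma(p)=\tfrac{p-2}{2p^2}\quad\text{for }2<p<\infty.
\]

\begin{theorem}\label{T:orbit}
Let $(p,s)$ be admissible. Let $0\le\gamma<\gamma(p)$ if $p<\infty$, and $\gamma=0$ if $p=\infty$. Then the initial data whose solutions are global and satisfy
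\[
\limsup_{t\to\infty}\,t^{-\gamma}\|u(t)\|_{\FL^p_s}=\infty
\]
are dense in $\FL^p_s$. When $p>2$, they form a dense $G_\delta$ set.
\end{theorem}

Two questions are not settled here. We do not prove global existence for all large data when $\frac43\le p<2$, and our upper and lower bounds on the rate of growth do not match.

Local well-posedness for $2\le p<\infty$ and $s\ge\frac1{2p}$ is due to Gr\"unrock \cite{Gr} and Gr\"unrock--Vega \cite{GV}. Below this regularity, uniform continuity was known to fail for the complex focusing equation \cite{Gr}, and Chen--Guo--Huang \cite{CGH} showed that the solution map is not $C^3$. Such statements do not by themselves exclude well-posedness. Indeed, when $p=2$, uniform continuity is lost below $s=\frac14$, see \cite{CCT,KPV01}, yet the flow is continuous for all $s>-\frac12$, see \cite{HKV}. It is also continuous on the modulation spaces $M^{s,2}_p$ down to $s=0$, see \cite{HKVZ1}. Theorem~\ref{T:main} shows that nothing similar survives in $\FL^p_s$ for any $p\ne2$.

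Global well-posedness in a scale of spaces containing $\FL^p_{1/(2p)}$, $2<p<\infty$, was posed as a question in \cite{CGH}, and \cite{HKVZ} reports no global result for any $p\neq2$. Theorem~\ref{T:wp} globalizes the whole Gr\"unrock--Vega range. We have not found the cases $p<2$ and $p=\infty$ of the local theory in the literature.

Our global argument rests on a Morrey-type norm of $\widehat u$, which near frequency $N$ ignores scales finer than $N^{-1/2}$. Unlike the $\FL^p_s$ norm, it is controlled by conservation laws, yet it still determines the local existence time. The conservation laws are those of Killip--Vi\c{s}an--Zhang \cite{KVZ}, combined with Galilei boosts as introduced by Oh--Wang \cite{OW}. Morrey norms of the Fourier transform were used for generalized KdV in \cite{MS}. Estimates restricted to level sets of the resonance function appear in \cite{KOY}, among other places.

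Our negative results come from an amplification principle. When $p\ne2$, any failure of the identity $\Phi_t(3\phi)=3\Phi_t\phi$ is magnified by superposing many distant translates of $\pm\phi$ and $\pm3\phi$ in a suitable pattern. This is in the spirit of the classical study of functions operating on Fourier transforms \cite{HKKR}. It then remains to find small data for which the identity fails by an amount comparable to their size. For $s<\frac1{2p}$ we use the wave packets of \cite{CCT,KPV01}. For $p<\frac43$ we send a fast packet through a long, low background wave; a related interaction is exploited in \cite{KT}. For $p=\infty$ we use modified scattering \cite{HG}.

Section~\ref{S:2} contains the trilinear estimates, and Section~\ref{S:3} the proof of Theorem~\ref{T:wp}. Theorems~\ref{T:main} and~\ref{T:orbit} are proved in Section~\ref{S:4}. Implicit constants may depend on $p$ and $s$.

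\section{Trilinear estimates}\label{S:2}

The goal of this section is Proposition~\ref{P:tri}. Throughout, $(p,s)$ is admissible. We work on the hyperplane $\xi=\xi_1+\xi_2+\xi_3$ and write $\xi_0=-\xi$ and
\[
\Omega=\xi^3-\xi_1^3-\xi_2^3-\xi_3^3=3(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_3+\xi_1).
\]
Given a region $R$ in this hyperplane, $n\in\Z$, and functions $f_j\ge0$, let
\[
R_n=R\cap\{|\Omega-n|\le1\}\qtq{and}T_n^R(\xi)=|\xi|\iint_{R_n}f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)\,d\xi_1\,d\xi_2.
\]

When $p>2$ we need an auxiliary norm. If $p<\infty$, put $(q,\sigma)=(p,s)$. If $p=\infty$, put $\sigma=s/2$ and fix a finite $q>\max\{2,2/s\}$. In both cases $L^p_s\hookrightarrow L^q_\sigma$. Let
\[
\delta=\tfrac1{2q}\qtq{and}\eta=\min\{2\sigma-\tfrac1q,\tfrac1{2q}\}.
\]
Then $3\delta+\eta<1$, and $\eta>0$ exactly when $s>\frac1{2p}$. Writing $\jb Q=\sup_{\xi\in Q}\jb\xi$ for a bounded interval $Q$, we define
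\begin{equation}\label{M}
\|f\|_\M^2=\sup_{|Q|^2\jb Q\ge1}\frac{w(Q)}{|Q|}\int_Q|f|^2,\qtq{where}w(Q)=\bigl(|Q|^2\jb Q\bigr)^{\delta}\jb Q^\eta.
\end{equation}

Up to constants, it suffices to take the supremum over those $Q$ on which $\jb\xi\ge\frac12\jb Q$. Indeed, any other $Q$ has $|Q|\simeq\jb Q$ and may be covered by $[-1,1]$ and intervals $\pm[2^j,2^{j+1}]$, whose contributions sum geometrically because $3\delta+\eta<1$. H\"older's inequality now gives $L^q_\sigma\hookrightarrow\M$. Moreover, if $N\ge1$, $D\gtrsim N^{-1/2}$, and $I$ is an interval with $|I|\lesssim D$ and $\jb I+D\gtrsim N$, then by enlarging $I$ we get
\begin{equation}\label{Mloc}
\int_I|f|^2\lesssim D\,(ND^2)^{-\delta}N^{-\eta}\|f\|_\M^2.
\end{equation}

From now on $E=L^p_s$. We set $F=E$ if $p<2$ and $F=\M$ if $p>2$, so that $E\hookrightarrow F$.

\begin{proposition}\label{P:tri}
The hyperplane can be partitioned into regions $\Gamma_1,\Gamma_2,\Gamma_3$ so that, for $G\in\{E,F\}$ and each $i$,
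\begin{equation}\label{tri}
\sup_{m\in\Z}\sum_{n\in\Z}\frac{\|T_n^{\Gamma_i}\|_G}{\jb{n-m}}\lesssim\|f_i\|_G\prod_{j\ne i}\|f_j\|_F.
\end{equation}
If $p>2$ and $s>\frac1{2p}$, there is a $c>0$ so that restricting to $\max_{1\le j\le3}|\xi_j|\ge\Lambda\geq1$ improves this bound by a factor $\Lambda^{-c}$.
\end{proposition}

If two of $\xi_0,\dots,\xi_3$ are frozen and $\xi_a,\xi_b$ are the other two, then $\Omega$ is a polynomial of degree at most two in $\xi_a$, with derivative $3(\xi_b^2-\xi_a^2)$. Hence
\begin{equation}\label{section}
\bigl|\{\xi_a:\ |\Omega-n|\le1,\ |\xi_a^2-\xi_b^2|\ge J\}\bigr|\lesssim J^{-1}.
\end{equation}
Write $m_j=|\xi_j|$. By symmetry we may assume $m_1\ge m_2\ge m_3$. Let $d$ be the smallest diameter of any three of the numbers $m_0,\dots,m_3$.

\begin{lemma}\label{L:geom}
\textup{(i)} Three of the $m_j$ lie within $d$ of some $m\ge0$, and the fourth lies within $3d$ of $m$ or of $3m$. In particular, each $m_a$ is within $O(d)$ of $\frac13m_b$, $m_b$, or $3m_b$. Moreover, there is a small $c_0>0$ so that $d<c_0m_1$ forces $m_a\le4m_b$ for all $a,b$.

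\textup{(ii)} Let $i=1$ if $m_1-m_2\ge m_2-m_3$, and $i=3$ otherwise. Label the other two elements of $\{1,2,3\}$ as $k,l$ so that $|m_0-m_k|\ge|m_0-m_l|$. Then
\[
|m_a^2-m_b^2|\gtrsim m_1d\qtq{for}(a,b)=(i,k),\ (i,l),\ (0,k).
\]
\end{lemma}

\begin{proof}
Part (i) follows from $\xi_0+\xi_1+\xi_2+\xi_3=0$. The triples indexed by $\{1,2,3\}$ and $\{0,k,l\}$ have diameter at least $d$, so $|m_a-m_b|\ge d/2$ for the pairs in (ii). Also $m_a+m_b\gtrsim m_1$: this follows from (i) if $d<c_0m_1$, and from $m_a+m_b\ge d/2$ otherwise.
\end{proof}

Both cases of the proposition use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{CS}
T_n^R(\xi)^2\le\xi^2\iint_{R_n}f_k^2\cdot\iint_{R_n}f_i^2f_l^2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:tri} for $\frac43\le p<2$]
Here the partition is immaterial. Let $r=\frac p{2-p}$, so that $p\le r<\infty$. By H\"older's inequality, it suffices to bound $T_n$ in $\ell^r_nL^p_s$. Where $m_1\le1$, only $O(1)$ values of $n$ occur and Young's inequality applies. So let $m_1\simeq N\ge1$ with $N$ dyadic, and write $\widetilde T_n=|\xi|^{-1}T_n^R$. On any region,
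\begin{equation}\label{L1}
\|\widetilde T_n\|_{\ell^1L^1}\lesssim\prod_j\|f_j\|_{L^1}.
\end{equation}

Suppose $d<c_0m_1$, so that all four frequencies are of size $N$. Let $u_j$ be the Airy wave with $\widehat u_j(0)=f_j1_{|\xi|\simeq N}$. Then $\widetilde T_n(\xi)$ is bounded by the integral of the space-time Fourier transform of $u_1u_2u_3$ over $|\xi^3-\tau-n|\le1$. Plancherel's theorem and the Strichartz estimate $\||\partial_x|^{1/6}u_j\|_{L^6_{t,x}}\lesssim\|u_j(0)\|_{L^2}$ of \cite{KPV91} give $\|\widetilde T_n\|_{\ell^2L^2}\lesssim N^{-1/2}\prod\|f_j\|_{L^2}$. Interpolating with \eqref{L1}, we obtain
\[
\|T_n^R\|_{\ell^pL^p_s}\lesssim N^{\frac1p-2s}\prod_j\|f_j1_{|\xi|\simeq N}\|_{L^p_s}.
\]
This is summable in $N$, since $s\ge\frac1{2p}$ and $\ell^p\subset\ell^3$.

Suppose now $d\ge c_0m_1$. We apply \eqref{section} to the pair $(i,l)$ in the first integral of \eqref{CS} and, after integrating in $\xi$, to the pair $(0,k)$ in the second. By Lemma~\ref{L:geom}, this yields $\|\widetilde T_n\|_{\ell^\infty L^2}\lesssim N^{-2}\prod\|f_j\|_{L^2}$. Interpolation with \eqref{L1} gives the constant $N^{-4/p'}$ in $\ell^rL^p$, and this is at most $N^{-1}$ because $p\ge\frac43$. On the piece where $\jb{\xi_j}\simeq N_j$ for $0\le j\le3$, we therefore have
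\[
\|T_n^R\|_{\ell^rL^p_s}\lesssim\bigl(\tfrac{N_0}{N_1}\bigr)^{1+s}(N_2N_3)^{-s}\prod_{j=1}^3\|f_j1_{\jb\xi\simeq N_j}\|_{L^p_s}.
\]
The sums over $N_2$, $N_3$, and the ratio $N_0/N_1\lesssim1$ are geometric. For a fixed ratio, the outputs have boundedly overlapping supports as $N_1$ varies. They may thus be summed in $\ell^p$, by Minkowski's inequality and $r\ge p$.
\end{proof}

For $p>2$ we use the following Schur test. Put $\theta=2\delta$ if $p<\infty$ and $\theta=0$ if $p=\infty$.

\begin{lemma}\label{L:Schur}
Let $p>2$ and $\{i,k,l\}=\{1,2,3\}$, and let $R$ be described by a bounded number of polynomial inequalities of bounded degree. Suppose that the following hold on $R_n$.
\begin{enumerate}
\item[(a)] $|\xi|\lesssim N_0$ and $\jb\xi\lesssim\jb{\xi_i}$.
\item[(b)] $\iint_{R_n}f_k^2\lesssim U$ for every $\xi$.
\item[(c)] Sections with $\xi,\xi_l$ frozen have measure $O(1/J)$, and sections with $\xi_i,\xi_l$ frozen have measure $O(1/J')$, where $J\lesssim J'$.
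\item[(d)] If $\xi$ or $\xi_i$ is confined to an interval of length $L$, then $\xi_l$ is confined to a set on which $\int f_l^2\lesssim V$. If $\xi$ is confined to an interval of length $L'\ge L$, then $\xi_i$ is confined to $O(1)$ intervals of length $L'$.
\end{enumerate}
Then $\|T_n^R\|_G^2\lesssim N_0^2\,UVJ^{-1}(J/J')^\theta\|f_i\|_G^2$ for $G\in\{E,\M\}$.
\end{lemma}

\begin{proof}
Let $Sg(\xi)=\iint_{R_n}g(\xi_i)f_l(\xi_l)^2$. By \eqref{CS}, $(T_n^R)^2\lesssim N_0^2U\,S(f_i^2)$. By (c) and (d), the operator $S$ has norm $O(V/J)$ on $L^\infty$ and $O(V/J')$ on $L^1$. Its norm on $L^{p/2}$ is therefore $O(VJ^{-1}(J/J')^{2/p})$. In view of (a), this settles the case $G=E$.

Now let $\|f_i\|_\M=1$ and $g=f_i^2$. Let $Q$ be an interval as in \eqref{M} on which $\jb\xi\ge\frac12\jb Q$. By (a) and \eqref{Mloc}, every interval $I$ that meets the corresponding range of $\xi_i$ satisfies
\[
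\int_Ig\lesssim\Psi(|I|),\qtq{where}\Psi(x)=(x+|Q|)^{1-2\delta}\jb Q^{-\delta-\eta}.
\]
As $\Psi(0)=|Q|/w(Q)$, it suffices to prove
\begin{equation}\label{SQ}
\int_QSg\lesssim VJ^{-1}(J/J')^{2\delta}\,\Psi(0).
\end{equation}
If $|Q|\ge L$, this follows from (d) and the $L^1$ bound for $S$.

If $|Q|<L$, freeze $\xi_l$ and let $h(\xi_i)$ be the measure of the set of $\xi\in Q$ for which the resulting point lies in $R_n$. By (c), we have $h\le C/J'$ and $\int h\lesssim|Q|/J$. The function $h$ is semialgebraic of bounded complexity, so each set $\{h>\lambda\}$ is a union of $O(1)$ intervals; see \cite{BCR}. By Jensen's inequality for the concave function $\Psi$,
\[
\int gh\,d\xi_i\lesssim\int_0^{C/J'}\Psi\bigl(|\{h>\lambda\}|\bigr)\,d\lambda\lesssim\frac1{J'}\Psi\Bigl(\frac{J'|Q|}J\Bigr)\lesssim\frac1J\Bigl(\frac J{J'}\Bigr)^{2\delta}\Psi(0).
\]
Integrating against $f_l^2$ and using (d) gives \eqref{SQ}.
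\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:tri} for $p>2$]
We cut the hyperplane into pieces, independent of $n$, and apply Lemma~\ref{L:Schur} to each. A piece is assigned to $\Gamma_i$ according to the index that plays the role of $i$. We normalize $\|f_i\|_G=\|f_k\|_\M=\|f_l\|_\M=1$.

Where $m_1\le1$, we have $|n|\lesssim1$ and all parameters in the lemma may be taken equal to one. Now let $m_1\simeq N\ge1$, and take $i,k,l$ from Lemma~\ref{L:geom}. Note that $|n|\lesssim N^3$.

\emph{Case A: $i=1$, or $m_3>\frac1{10}m_0$, or $m_0\le1$.} Then $\jb\xi\lesssim\jb{\xi_i}$. We localize dyadically to $d+N^{-1/2}\simeq D$ and put $\rho=ND^2$. By Lemma~\ref{L:geom}(i), fixing one frequency confines each of the others to $O(1)$ intervals of length $O(D)$, and \eqref{Mloc} applies to these intervals.

Sections in which one of the pairs $(i,k)$, $(i,l)$, $(0,k)$ varies have measure $O(1/(ND))$. If $d\ge N^{-1/2}$, this follows from \eqref{section} and Lemma~\ref{L:geom}(ii). Otherwise it follows from the confinement just noted, because then $D\simeq1/(ND)$. Thus we may take
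\[
N_0=N,\quad L=D,\quad J=J'=ND,\quad V=D\rho^{-\delta}N^{-\eta},\quad U=\frac V{ND},
\]
which gives
\begin{equation}\label{A}
\|T_n^R\|_G\lesssim\rho^{-\delta}N^{-\eta}.
\end{equation}
Lemma~\ref{L:geom}(i) leaves three possibilities.

(A1) $d\ge c_0m_1$. Then $\rho\simeq N^3$.

(A2) $d<c_0m_1$ and all the $m_j$ are within $O(d)$ of each other. Then exactly one of $\xi_1,\xi_2,\xi_3$ has sign opposite to that of $\xi$. So two factors of $\Omega$ are $O(d)$, and $|n|\lesssim\rho$. For fixed $\rho$, the sum over $N$ still has norm $O(\rho^{-\delta})$, since all inputs and outputs of the $N$th piece are at frequency $\simeq N$.

(A3) $d<c_0m_1$ and one modulus is close to three times the others. If it is $m_0$, we may improve $J'$ to $N^2$. Otherwise it is $m_1$; then $i=1$, and we may improve $U$ to $V/N^2$. Either way,
\[
\|T_n^R\|_G^2\lesssim\rho^{-2\delta}N^{-2\eta}(D/N)^\theta.
\]
This is $O(N^{-3\delta})$ if $p<\infty$. If $p=\infty$, it is $O(N^{-2\eta})$ with $\eta>0$.

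\emph{Case B: $i=3$, $m_3\le\frac1{10}m_0$, and $m_0>1$.} Here $m_2\ge\frac12m_1$ and $d\ge c_0m_1$. We interchange the labels $i$ and $l$, so that $l=3$ and $\{i,k\}=\{1,2\}$. Now $\jb\xi\lesssim\jb{\xi_i}$, while $|m_i^2-m_l^2|$ and $|m_0^2-m_k^2|$ are still $\gtrsim N^2$. We localize to $m_0\simeq N_0$ and $|\xi_1-\xi_2|+N^{-1/2}\simeq D$. Since $|\xi_1+\xi_2|\simeq N_0$, the reasoning of Case A allows us to take $J=J'=N_0D$. Condition (d) holds with $L=N$ and $V=N_0^{1-3\delta}$.

We claim that fixing $\xi$ confines $\xi_k$ to an interval of length $O(D)$. This is clear unless $D\ll N$, in which case $N_0\simeq N$. With $a=\xi_1+\xi_2$, we have
\[
\Omega=\tfrac34a(2\xi-a)^2-\tfrac34a(\xi_1-\xi_2)^2\qtq{and}|a-\xi|\le\tfrac1{10}|\xi|.
\]
On this range, the $a$-derivative of the first term has size $N^2$, while the second term is $O(ND^2)$. So $a$ is determined to within $O(D^2/N)$, which proves the claim. By \eqref{section} and \eqref{Mloc}, we may take $U=D/N^2$. Hence
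\[
\|T_n^R\|_G^2\lesssim N^{-2}N_0^{2-3\delta}\lesssim N^{-3\delta}.
\]

For each $N$, there are $O(\log^2(2N))$ pieces of types (A1), (A3), and B, and each contributes a negative power of $N$. Adding the pieces of type (A2), we find
\[
\|T_n^{\Gamma_i}\|_G\lesssim\sum_{\rho\gtrsim\jb n}\rho^{-\delta}+\sum_{N^3\gtrsim\jb n}N^{-c_1}\lesssim\jb n^{-c_2}
\]
for some $c_1,c_2>0$, where both sums are dyadic. This implies \eqref{tri}. If $\eta>0$, then \eqref{A} also decays in $N$, which yields the final assertion.
\end{proof}

\section{Well-posedness}\label{S:3}

This section proves Theorem~\ref{T:wp}. We keep the notation $E$ and $F$. The profile $f(t,\xi)=e^{-it\xi^3}\widehat{\Phi_t\phi}(\xi)$ of a Schwartz solution satisfies
\begin{equation}\label{Duh}
f=\widehat\phi+\D(f,f,f),
\end{equation}
where
\[
\D(f_1,f_2,f_3)(t,\xi)=-\frac{i\mu\xi}{\pi}\int_0^t\!\!\iint e^{-i\tau\Omega}\prod_{j=1}^3f_j(\tau,\xi_j)\,d\xi_1\,d\xi_2\,d\tau.
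\]
Let $X(G)$ consist of the functions on $[-1,1]\times\R$ that can be written as $\sum_{m\in\Z}e^{imt}g_m(\xi)$ with $\sum\|g_m\|_G<\infty$. Its norm is the infimum of this sum over all such representations. Clearly $C^2([-2,2];G)\hookrightarrow X(G)\hookrightarrow C([-1,1];G)$.

\begin{proposition}\label{P:local}
For $G\in\{E,F\}$,
\begin{equation}\label{X}
\|\D(f_1,f_2,f_3)\|_{X(G)}\lesssim\sum_{i=1}^3\|f_i\|_{X(G)}\prod_{j\ne i}\|f_j\|_{X(F)}.
\end{equation}
There is an $\eps_0>0$ so that Schwartz data with $\|\widehat\phi\|_F\le\eps_0$ satisfy $\|f\|_{X(G)}\le2\|\widehat\phi\|_G$. On such data, the map $\widehat\phi\mapsto f\in X(E)$ is Lipschitz on bounded subsets of $E$.
\end{proposition}

\begin{proof}
Multiplying by a smooth cutoff and expanding in a Fourier series on $[-\pi,\pi]$, we obtain for $|t|\le1$ and $\omega\in\R$ that
\[
\int_0^te^{i\omega\tau}\,d\tau=\sum_mc_m(\omega)e^{imt}\qtq{with}|c_m(\omega)|\lesssim\frac{\jb m^{-2}+\jb{m-\omega}^{-2}}{\jb\omega}.
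\]
Take $f_j=e^{in_jt}g_j(\xi)$ and $\omega=n_1+n_2+n_3-\Omega$. The part of $\D$ coming from $\Gamma_i$ then has $X(G)$ norm bounded by the left side of \eqref{tri}, formed with the functions $|g_j|$. Summing over the $n_j$ proves \eqref{X}.

The profile with data $z\phi$ depends continuously on $z\in[0,1]$ in $X(F)$. So \eqref{Duh}, \eqref{X}, and a continuity argument give $\|f\|_{X(F)}\le2\|\widehat\phi\|_F$. As \eqref{X} is linear in the $X(E)$ norm, the bound in $X(E)$ follows. For the Lipschitz bound, we apply \eqref{X} to the difference of two profiles, first with $G=F$ and then with $G=E$.
\end{proof}

Iterating, we see that for every $T>0$,
\begin{equation}\label{small}
\sup_{|t|\le T}\|\Phi_t\phi\|_{\FL^p_s}\le2^{1+T}\|\phi\|_{\FL^p_s}\quad\text{whenever $\|\phi\|_{\FL^p_s}$ is small in terms of $T$.}
\end{equation}
When $p>2$, the smallness required by Proposition~\ref{P:local} persists forever.

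\begin{proposition}\label{P:cons}
If $u$ is a Schwartz solution and $\|\widehat u(0)\|_\M$ is sufficiently small, then $\sup_t\|\widehat u(t)\|_\M\lesssim\|\widehat u(0)\|_\M$.
\end{proposition}

\begin{proof}
For $Q=[\zeta-\kappa,\zeta+\kappa]$, define
\[
P_Q=\int\frac{2\kappa|\widehat u(\zeta+\xi)|^2}{4\kappa^2+\xi^2}\,d\xi\qtq{and}H_Q=\int\log\Bigl(4+\frac{\xi^2}{\kappa^2}\Bigr)\frac{|\widehat u(\zeta+\xi)|^2}{\sqrt{4\kappa^2+\xi^2}}\,d\xi.
\]
We use the following result from \cite[\S4]{KVZ}, in the boosted form given in \cite{OW} and \cite[\S2.2]{HKVZ1}. As long as $H_Q$ stays below an absolute constant, the perturbation determinant provides a quantity $\alpha(\kappa;e^{-i\zeta x}u)$ that is constant in time and equals $P_Q+O(H_Q^2)$.

Let $|Q|^2\jb Q\ge1$. Then $w(Q)\ge1$, and the concentric dilates of $Q$ obey $w(2^jQ)\ge4^{j\delta}w(Q)$. Consequently,
\[
\frac1{|Q|}\int_Q|\widehat u|^2\lesssim P_Q\lesssim H_Q\lesssim\sum_{j\ge0}\frac{1+j}{|2^jQ|}\int_{2^jQ}|\widehat u|^2\lesssim\frac{\|\widehat u\|_\M^2}{w(Q)}.
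\]
Thus $\|\widehat u(t)\|_\M^2\lesssim\|\widehat u(0)\|_\M^2+\|\widehat u(t)\|_\M^4$ for as long as $\|\widehat u\|_\M$ remains small. A continuity argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wp}]
The equation is invariant under the scaling
\begin{equation}\label{scale}
u^\lambda(t,x)=\lambda^{-1}u(\lambda^{-3}t,\lambda^{-1}x),\qquad\widehat{u^\lambda}(t,\xi)=\widehat u(\lambda^{-3}t,\lambda\xi).
\end{equation}
For each fixed $\lambda$, this is an isomorphism of $\FL^p_s$. For $\lambda\ge1$ we have $\|\widehat{\phi^\lambda}\|_F\lesssim\lambda^{-1/q}\|\phi\|_{\FL^p_s}$, where $q=p$ if $p<2$. Choosing $\lambda=\lambda(R)$, we may therefore assume that the data are as small as we wish in $F$. Local well-posedness now follows from Proposition~\ref{P:local}.

If $p>2$, then Proposition~\ref{P:cons} allows us to apply Proposition~\ref{P:local} at every integer time. This gives global well-posedness and the exponential bound.

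Suppose also that $s>\frac1{2p}$, and split $\D$ according to whether $\max_j|\xi_j|\ge\Lambda$. By Proposition~\ref{P:tri}, the first part obeys \eqref{X} with an additional factor $\Lambda^{-c}$. Since $\|f(t)\|_{L^2([-\Lambda,\Lambda])}\lesssim\Lambda^{1/2}$, Young's inequality bounds the second part pointwise by $C\Lambda^31_{|\xi|\le3\Lambda}$. Thus, for $k\in\Z$ and $|t-k|\le1$,
\[
\|u(t)\|_{\FL^p_s}\le(1+C\Lambda^{-c})\|u(k)\|_{\FL^p_s}+C\Lambda^{s+4}.
\]
Taking $\Lambda=T^{1/c}$ and iterating over $[-T,T]$ gives the polynomial bound.
\end{proof}

\section{Unbounded growth}\label{S:4}

We turn to Theorems~\ref{T:main} and~\ref{T:orbit}. In this section $1\le p\le\infty$ and $s\in\R$ are arbitrary, $\|\cdot\|$ denotes the $\FL^p_s$ norm, and
\[
\Delta_t\phi:=\Phi_t(3\phi)-3\Phi_t\phi.
\]
The key ingredient is the following amplification principle.

\begin{proposition}\label{P:amp}
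Let $p\ne2$. There is a $\nu=\nu(p)>0$ so that for every Schwartz function $\phi$, time $t$, and $K\ge1$, some Schwartz function $\psi$ satisfies
\[
\|\psi\|\lesssim K\|\phi\|\qtq{and}\|\Phi_t\psi\|\gtrsim K^{1+\nu}\|\Delta_t\phi\|.
\]
One may take $\nu=\frac{4-2p}{5p-4}$ for $1<p<2$ and $\nu=1-\frac2p$ for $2<p<\infty$.
\end{proposition}

We first check that distant solutions do not interact.

\begin{lemma}\label{L:decouple}
Fix $T>0$ and finitely many Schwartz functions $\phi_j$. As $\min_{j\ne k}|y_j-y_k|\to\infty$,
\[
\sup_{|t|\le T}\Bigl\|\Phi_t\Bigl(\sum_j\phi_j(\cdot-y_j)\Bigr)-\sum_j(\Phi_t\phi_j)(\cdot-y_j)\Bigr\|\to0.
\]
\end{lemma}

\begin{proof}
Let $u$ denote the first term, $v=\sum v_j$ the second, and $r=u-v$. Both $u$ and $v$ are uniformly bounded in every $H^k$. We have $r(0)=0$ and
\[
\partial_tr+\partial_x^3r=-2\mu\,\partial_x\bigl[(u^2+uv+v^2)r\bigr]-2\mu\,\partial_x\Bigl[v^3-\sum v_j^3\Bigr].
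\]
The last term tends to zero in every $W^{k,1}$, uniformly for $|t|\le T$. The $L^2$ energy estimate gives $r\to0$ in $L^2$, and hence in every $H^k$ by interpolation. So the whole right side tends to zero in every $W^{k,1}$. Duhamel's formula then shows that $\jb\xi^k\widehat r\to0$ uniformly, for every $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:amp}]
Suppose that $a,b:\Z^3\to\{0,\pm1,\pm3\}$ are finitely supported and that, for some $\beta>0$,
\begin{equation}\label{pattern}
\sum_jb_j\,h(a_j)=\beta\,[h(3)-3h(1)]\quad\text{for every odd function $h$.}
\end{equation}
Write $\widehat a(\vartheta)=\sum a_je^{-ij\cdot\vartheta}$ on $\T^3$, which we equip with normalized measure. With $\vec y=(y,y^2,y^3)$, define
\[
\psi_y(x)=\sum_ja_j\,\phi(x-j\cdot\vec y).
\]

For finitely many Schwartz functions $g_j$, we have
\[
\lim_{y\to\infty}\Bigl\|\sum_jg_j(\xi)e^{-i\xi j\cdot\vec y}\Bigr\|_{L^p_s}=\Bigl\|\jb\xi^s\sum_jg_j(\xi)e^{-ij\cdot\vartheta}\Bigr\|_{L^p(\R\times\T^3)}.
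\]
Indeed, the Riemann--Lebesgue lemma and approximation by trigonometric polynomials show that $\int H(\xi,\xi\vec y)\,d\xi\to\iint H\,d\xi\,d\vartheta$ for every $H\in L^1(\R;C(\T^3))$. This proves the claim for $p<\infty$. It also shows that the curves $\xi\mapsto(\xi,\xi\vec y)$ eventually meet any given nonempty open set, which covers $p=\infty$.

For each $\xi$, the function $h(z)=\widehat{\Phi_t(z\phi)}(\xi)$ is odd. By \eqref{pattern}, Parseval's identity, and H\"older's inequality,
\[
\beta\,|\widehat{\Delta_t\phi}(\xi)|\le\|\widehat b\|_{L^{p'}(\T^3)}\Bigl\|\sum_jh(a_j)e^{-ij\cdot\vartheta}\Bigr\|_{L^p(\T^3)}.
\]
Together with Lemma~\ref{L:decouple}, this yields
\begin{equation}\label{limits}
\lim_{y\to\infty}\|\psi_y\|=\|\widehat a\|_{L^p}\|\phi\|\qtq{and}\lim_{y\to\infty}\|\Phi_t\psi_y\|\ge\frac{\beta}{\|\widehat b\|_{L^{p'}}}\|\Delta_t\phi\|.
\end{equation}
It remains to choose $a$ and $b$. Let $n\ge2$ be an even integer.

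If $p>2$, we work on $4n$ consecutive points of a coordinate axis, and set $b=1$ there. We divide these points into $n$ blocks of four. Independently in each block, we set $a=3$ at one uniformly chosen point and $a=-1$ at the other three. Then \eqref{pattern} holds with $\beta=n$. For each $\vartheta$, the quantity $\widehat a(\vartheta)$ is a sum of $n$ independent, bounded variables of mean zero. So for $p<\infty$, the Marcinkiewicz--Zygmund inequality provides a realization with
\[
\|\widehat a\|_{L^p}\lesssim n^{1/2},\qtq{while}\beta/\|\widehat b\|_{L^{p'}}\gtrsim n^{1-1/p}
\]
by the usual bound for the Dirichlet kernel. For $p=\infty$, we use instead $\|\widehat a\|_{L^\infty}\lesssim n^{1/4}\|\widehat a\|_{L^4}\lesssim n^{3/4}$ and $\beta/\|\widehat b\|_{L^1}\gtrsim n/\log n$.

If $p<2$, let $r_1,\dots,r_n\in\{\pm1\}$ consist of a Rudin--Shapiro sequence \cite{Rudin} followed by its negative. Then $\sum r_k=0$ and $\|\sum r_ke^{ik\vartheta}\|_{L^\infty}\lesssim n^{1/2}$. On $\{1,\dots,n\}^3$, we set
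\[
a_j=r_{j_1}+r_{j_2}+r_{j_3}\qtq{and}b_j=r_{j_1}r_{j_2}r_{j_3}.
\]
Each of the eight sign patterns occurs $n^3/8$ times, so \eqref{pattern} holds with $\beta=n^3/4$. Moreover,
\[
\|\widehat a\|_{L^p}\lesssim n^{\frac12+\frac2{p'}}\qtq{and}\beta/\|\widehat b\|_{L^{p'}}\gtrsim n^{3/2},
\]
with an additional factor $\log^2n$ in the first bound when $p=1$.

In every case, we choose $n$ so that the bound on $\|\widehat a\|_{L^p}$ is comparable to $K$, and then take $y$ large in \eqref{limits}.
\end{proof}

Next we produce small data on which the flow is far from linear.

\begin{lemma}\label{L:seed}
In each of the following situations, there are nonzero Schwartz functions $\phi$ with $\|\Delta_t\phi\|\gtrsim\|\phi\|$.
\begin{enumerate}
\item[(i)] $s<\frac1{2p}$ or $p<\frac43$. Here $t=1$, and $\|\phi\|$ can be arbitrarily small.
\item[(ii)] $p<\infty$. Here $t$ is any sufficiently large time, and $\|\phi\|\simeq t^{-1/(2p)}$.
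\item[(iii)] $p=\infty$ and $s\ge0$. Here $\|\phi\|$ can be arbitrarily small and, given $\phi$, the time $t$ can be arbitrarily large.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an even $\chi\in C_c^\infty([-1,1])$ with $\chi\ge0$ and $\chi=1$ on $[-\frac12,\frac12]$. For large $N$, let
\[
g(\xi)=A\sum_\pm\chi\Bigl(\frac{\xi\mp N}\kappa\Bigr)+\iota\,\kappa^{-3/4}\chi\Bigl(\frac\xi\kappa\Bigr),\qquad A=\kappa^{-3/4}N^{-\varsigma}.
\]
With a small absolute constant $c>0$, we consider two choices of parameters:
\[
\text{(I)}\ \ \iota=0,\ \varsigma=\tfrac38,\ \kappa=cN^{-1/2};\qquad\text{(II)}\ \ \iota=1,\ \varsigma=s\ge\tfrac38,\ \kappa=cN^{-2}.
\]
In both, the pair $(\frac43,\varsigma)$ is admissible and $\|g\|_{L^{4/3}_\varsigma}\simeq1$. Let $\widehat\phi=\eps g$. Applying \eqref{Duh} and Proposition~\ref{P:local} for this pair to the data $\phi$ and $3\phi$, we get
\begin{equation}\label{expand}
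\bigl\|e^{-i\xi^3}\widehat{\Delta_1\phi}-24\eps^3\D(g,g,g)(1)\bigr\|_{L^{4/3}_\varsigma}\lesssim\eps^5.
\end{equation}

Let $\xi\in I:=[N-\frac\kappa4,N+\frac\kappa4]$. Up to permutations, the only triples contributing to $\D(g,g,g)(1,\xi)$ lie near $(N,N,-N)$ or, in case (II), near $(N,0,0)$. They satisfy $|\Omega|\lesssim N\kappa^2$ and $|\Omega|\lesssim N^2\kappa$, respectively. So $|\Omega|\le1$, and $\int_0^1e^{-i\tau\Omega}\,d\tau$ has real part at least $\frac12$. As $g\ge0$, it follows that
\[
|\D(g,g,g)(1,\xi)|\gtrsim\begin{cases}N\kappa^2A^3\simeq A&\text{in case (I),}\\ N\kappa^{1/2}A\simeq A&\text{in case (II).}\end{cases}
\]
By H\"older's inequality, the error in \eqref{expand} has average size $O(\eps^5A)$ on $I$. Fixing a small $\eps$ independent of $N$, we conclude that
\begin{equation}\label{avg}
\frac1{|I|}\int_I|\widehat{\Delta_1\phi}|\gtrsim A,\qtq{and so}\|\Delta_1\phi\|\gtrsim AN^s\kappa^{1/p}\simeq\|\phi\|.
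\end{equation}

In case (I), $\|\phi\|\simeq N^{s-1/(2p)}$, which tends to zero if $s<\frac1{2p}$. If $p<\frac43$ and $s\ge\frac1{2p}$, then $s>\frac38$, and case (II) gives $\|\phi\|\simeq\kappa^{1/p-3/4}\to0$. This proves (i).

For (ii), we rescale example (I) by \eqref{scale} with $\lambda=N$. The time becomes $t=N^3$, and the Fourier transform of the data consists of two bumps at $\pm1$ of height $\simeq1$ and width $\simeq t^{-1/2}$. The claim follows from the first bound in \eqref{avg}.

For (iii), we use modified scattering in the form proved by Harrop-Griffiths \cite[Theorem~1.1]{HG} for both signs. There is a real constant $b_\mu\ne0$ so that, if $\phi$ is small in $H^1\cap L^2(\jb x^2dx)$, then for some function $W$,
\[
\widehat{\Phi_t\phi}(\xi)-W(\xi)\exp\bigl(it\xi^3+ib_\mu|W(\xi)|^2\log(t\xi^3)\bigr)\to0\qtq{as}t\to\infty,
\]
uniformly on compact subsets of $(0,\infty)$.

Take $\phi=\eps\phi_0$ with a fixed Schwartz function $\phi_0\ne0$. Let $W_1$ and $W_3$ correspond to $\phi$ and $3\phi$. For small $\eps$, the conservation laws give $\|\partial_x\Phi_t\phi\|_{L^2}\gtrsim\eps$ and $\|\Phi_t\phi\|_{H^2}\lesssim\eps$ for all $t$. Hence $\widehat{\Phi_t\phi}$ has $L^2$ norm $\gtrsim\eps$ on a compact subinterval of $(0,\infty)$ that is independent of $\eps$ and $t$. It follows that $|W_1(\xi)|\gtrsim\eps$ for some $\xi>0$.

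At this $\xi$, either $|W_3|=|W_1|$, or the two logarithmic phases rotate at different rates. In both cases,
\[
\limsup_{t\to\infty}|\widehat{\Delta_t\phi}(\xi)|\ge2|W_1(\xi)|\gtrsim\eps\simeq\|\phi\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\eps>0$. If $\phi$ is as in Lemma~\ref{L:seed} and $\|\phi\|\ll\eps$, then Proposition~\ref{P:amp} with $K\simeq\eps/\|\phi\|$ provides a Schwartz function $\psi$ with
\begin{equation}\label{final}
\|\psi\|\le\eps\qtq{and}\|\Phi_t\psi\|\gtrsim\eps^{1+\nu}\|\phi\|^{-\nu}.
\end{equation}
The last quantity can be made as large as we please.

If $s<\frac1{2p}$ or $p<\frac43$, we obtain \eqref{inflate} with $t_n\equiv1$. For fixed $\lambda$, the scaling \eqref{scale} is an isomorphism of $\FL^p_s$. Together with the symmetry $u(t,x)\mapsto u(-t,-x)$, it transfers this conclusion to any fixed time $t\ne0$. For each $n$ we may thus choose $u_n$ with $\|u_n(0)\|\le1/n$ and $\|u_n(t_n)\|\ge n$. The only other pair that is not admissible is $(\infty,0)$. There the scaling is an isometry, so the times in Lemma~\ref{L:seed}(iii) can be moved wherever we wish. This proves (a).

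In the admissible case, \eqref{final} and parts (ii) and (iii) of Lemma~\ref{L:seed} give \eqref{inflate} with $t_n\to\infty$. Bounded sequences of times are excluded by \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:orbit}]
When $p<\infty$, we have $\gamma(p)=\nu/(2p)$. So \eqref{final} and Lemma~\ref{L:seed}(ii),(iii) show that for all $\eps',M>0$, there are arbitrarily large times $t$ and Schwartz functions $\psi$ with $\|\psi\|\le\eps'$ and $\|\Phi_t\psi\|\ge Mt^\gamma$.

Fix a Schwartz function $U_0$ and $0<\eps<1$, and put $t_0=1$. Given $U_{n-1}$ and $t_{n-1}$, we use this fact and \eqref{small} to choose $\psi_n$ and $t_n\ge t_{n-1}+1$ with
\[
\sup_{|t|\le t_{n-1}}\|\Phi_t\psi_n\|\le2^{-n}\eps\qtq{and}\|\Phi_{t_n}\psi_n\|\ge nt_n^\gamma.
\]
Set $U_n=U_{n-1}\pm\psi_n(\cdot-y)$. We take $y$ so large that, for both signs, the error in Lemma~\ref{L:decouple} is at most $2^{-n}\eps$ on $[-t_n,t_n]$. By the triangle inequality, one of the two signs gives
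\[
\|\Phi_{t_n}U_n\|\ge nt_n^\gamma-1,\qtq{while}\sup_{|t|\le t_{n-1}}\|\Phi_tU_n-\Phi_tU_{n-1}\|\le2^{1-n}\eps.
\]
Thus $\Phi_tU_n$ converges in $C([-T,T];\FL^p_s)$ for every $T$. The limit $u$ is a global solution with $\|u(0)-U_0\|\le2\eps$ and $\|u(t_n)\|\ge nt_n^\gamma-2$. This proves density.

If $p>2$, each $\Phi_t$ is continuous on all of $\FL^p_s$ by Theorem~\ref{T:wp}. The set in question is then the $G_\delta$ set $\bigcap_{m\ge1}\bigcup_{t\ge m}\{\phi:\|\Phi_t\phi\|>mt^\gamma\}$.
\end{proof}

\end{document}
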